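\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Explosive three-phonon instability of uniform oscillations in double-well lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uniform oscillations of a harmonically coupled double-well lattice are proved
to be nonlinearly unstable in a parameter region where they are linearly
stable. At every energy above the barrier, the linear parametric threshold is
preceded by a window of couplings in which the oscillation resonates with
triads of phonons. For all but finitely many couplings in the window, an exact
solution leaves the uniform state as $1/|t|$, and localized perturbations of
arbitrarily small $\ell^2$ norm grow to a fixed size. The power index of this
instability is exactly $2$. Power-law growth from a linearly stable state
cannot have a smaller index, and below the window the index is at least $3$.
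Oscillations inside one well, for which an anomalous index $\approx1.57$ was
reported, are linearly unstable.
\end{abstract}

\maketitle

Chains of anharmonic oscillators with linear coupling between neighbors are
basic models of nonlinear dynamics \cite{Flach}, and their double-well versions
describe structural transitions in solids. Such a chain has a family of
spatially uniform periodic motions, whose stability is usually judged by the
Floquet multipliers of the phonons.

Riedel, Malomed, and Majern\'{\i}kov\'a \cite{RMM} suggested that this test can
fail. When no phonon is in linear parametric resonance, a quadratic resonance
might still make a perturbation grow according to $dA/dt\propto A^\beta$ with
$\beta=2$. Their argument used a mean-field approximation, and their simulation
gave $\beta\approx1.57$. The purpose of this work is to prove that the
quadratic instability exists in their lattice, to locate its threshold, and to
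determine the index.

The closest later results concern localized states. Linearly stable solitons
and Klein-Gordon breathers can be destroyed by radiation from an internal mode
of negative energy \cite{Cuccagna,KPS,CKP}. For Klein-Gordon lattices this was
shown by formal expansions and simulations \cite{CKP}. The mechanism found
below is the explosive three-wave interaction, familiar from plasma physics
\cite{plasma}. With finitely many degrees of freedom, instability at an exactly
tuned third-order resonance goes back to Markeev \cite{Markeev}. In infinite
lattices, resonant amplitude equations have been justified over times during
which the amplitudes keep their initial order \cite{Giannoulis}. We borrow
series in powers and logarithms of time from Ref.~\cite{KF}, and the use of
approximations of arbitrarily high order from Ref.~\cite{Grenier}. The new
points are growth to a fixed size on whole intervals of couplings, control of
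the gapless phase mode, and verification of all nondegeneracy conditions at
every energy above the barrier.

The equation of motion is
\begin{equation}
\ddot u_n+V'(u_n)=\kappa\Delta u_n,\qquad V(u)=-u^4/4+u^6/6,
\label{lattice}
\end{equation}
where $\kappa>0$, $\nabla u_n=u_{n+1}-u_n$, and
$\Delta u_n=\nabla u_n-\nabla u_{n-1}$. The lattice of Ref.~\cite{RMM} has unit
coupling and the potential $-u^4/4+\nu u^6/6$. Rescaling $u$ and $t$ brings it
to this form with $\kappa=\nu$. Let $U(t)$ be the uniform solution of energy
$E=\dot U^2/2+V(U)$, with a maximum at $t=0$. For $-1/12<E<0$ it stays in one
well, and $\tau$ denotes its period. For $E>0$ it crosses the barrier, and
$\tau=\pi/\Omega$ denotes its half-period, so that $U(t+\tau)=-U(t)$. The words
periodic and antiperiodic always refer to $\tau$.

Extended perturbations $f_n=\sum_kf_ke^{ikn}$, with countably many arbitrary
wavenumbers, are measured by $\|f\|=\sum_k|f_k|$. This norm bounds $\sup|f_n|$
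and obeys $\|fg\|\le\|f\|\,\|g\|$. An overline denotes the average over $n$,
brackets $\langle\cdot\rangle$ the average over $n$ and $t$, and an asterisk
complex conjugation. The letters $C,c$ stand for positive constants.

The main result is as follows. {\it For $E<0$, the state $U$ of the infinite
lattice is linearly unstable at every coupling. For each $E>0$ there are
thresholds $0<\kappa_{\rm nl}<\kappa_{\rm lin}$ such that $U$ is linearly
unstable for $\kappa>\kappa_{\rm lin}$, linearly stable for
$\kappa<\kappa_{\rm lin}$, and the following statements hold.}

(i) {\it For all but finitely many
$\kappa\in(\kappa_{\rm nl},\kappa_{\rm lin})$, Eq.~(\ref{lattice}) has an exact
solution $u=U+v_1+o(1/|t|)$ as $t\to-\infty$, where}
\begin{equation}
v_1=\frac1{|t|}\Big[\theta_1\dot U+\sum_{j=1}^3
\big(B_je^{ik_jn}\psi_{\mu_j}(t)+{\rm c.c.}\big)\Big].
\label{main}
\end{equation}
{\it Here $\psi_{\mu_j}$ are Floquet modes, $\theta_1$ and $B_j\ne0$ are
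constants, and $k_j\not\equiv0\pmod{2\pi}$. The remainder and its time
derivative are small in the norm $\|\cdot\|$.}

(ii) {\it For the same couplings there is a $\delta>0$ with the following
property. For every large $T$, some perturbation of amplitude at most $C/T$,
supported on at most $CT$ sites, makes
$\sup_n\big(|\nabla u_n|+|\dot u_n^2/2+V(u_n)-E|\big)$ reach $\delta$ within
the time $T$. This holds on the infinite lattice and on every ring of more than
$CT$ sites.}

(iii) {\it Let $\kappa<\kappa_{\rm lin}$. Suppose that a solution $u=U+v$ obeys
$\|v\|+\|\dot v\|=O(|t|^{-\alpha})$ as $t\to-\infty$, and that the root mean
square of $\nabla v_n$ is not $o(|t|^{-\alpha})$. Then $\alpha\le1$. If
$\kappa<\kappa_{\rm nl}$, then $\alpha\le1/2$.}

The law $A\propto|t|^{-\alpha}$ corresponds to $\beta=1+1/\alpha$. Thus (i)
gives $\beta=2$, while (iii) gives $\beta\ge2$ in general and $\beta\ge3$ below
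$\kappa_{\rm nl}$.

We begin with the linear problem. A phonon $e^{ikn}\psi(t)$ obeys Hill's
equation
\begin{equation}
\ddot\psi+(q+\lambda)\psi=0,\qquad q=V''(U),\qquad
\lambda=\lambda(k)=4\kappa\sin^2(k/2).
\label{Hill}
\end{equation}
At $\lambda=0$ its solutions are $\dot U$ and $U_E=\partial U/\partial E$.
Hence zero is a simple (anti)periodic eigenvalue if and only if
$\tau'=d\tau/dE\ne0$. In that case $Y=-t\dot U-(\tau/\tau')U_E$ is
(anti)periodic together with $U$, and direct substitution gives
(cf.\ Ref.~\cite{CKP})
\begin{equation}
\ddot Y+qY=-2\ddot U,\qquad \dot U^2+\dot U\dot Y+V'(U)Y=-\tau/\tau'.
\label{Y}
\end{equation}
Perturbing the simple eigenvalue to second order in the Floquet exponent $\mu$,
and using $\langle V'(U)Y\rangle=\langle\dot U\dot Y\rangle$, we get
\begin{equation}
\psi=e^{i\mu t}\big[\dot U+i\mu Y+O(\mu^2)\big],\qquad
\lambda=-\frac{\tau\mu^2}{\tau'\langle\dot U^2\rangle}+O(\mu^4).
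\label{soft}
\end{equation}
If $\tau'>0$, every small $\lambda>0$ corresponds to an imaginary $\mu$, and
long waves grow exponentially. This is the known modulational criterion
\cite{JMMP}.

For $E<0$, the variable $\xi=\sqrt{|E|}/U^2$ obeys
$\dot\xi^2=\sqrt{|E|}\,(2\xi-8\xi^3-\frac43\sqrt{|E|})$. The cubic has roots
$\xi_1<0<\xi_2<\xi_3$ with zero sum, so
\[
\tau=\frac1{\sqrt2\,|E|^{1/4}}\int_0^\pi
\Big[\tfrac32|\xi_1|+\tfrac12(\xi_3-\xi_2)\cos\phi\Big]^{-1/2}d\phi .
\]
As $E$ increases, $|E|$ and $|\xi_1|$ decrease and $\xi_3-\xi_2$ increases.
Each change increases $\tau$, the last one by convexity of $x^{-1/2}$. Therefore
$\tau'>0$, which proves the assertion for $E<0$.

The oscillation simulated in Ref.~\cite{RMM} has $E<0$, so the linear
instability suspected there is indeed present. Moreover, the fitted singular
time quoted there, $1/0.560\approx1.79$, is shorter than the half-period
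$\pi/1.694\approx1.85$. The index $1.57$ therefore describes less than one
swing of a linearly unstable state.

From now on $E>0$. Let $D(\lambda)$ be half the trace of the monodromy matrix
of Eq.~(\ref{Hill}) over the time $\tau$. We use the following standard facts
\cite{MW}. The function $D$ is entire of order $1/2$. The zeros of $1-D$ and
$1+D$ are, with multiplicities, the periodic and antiperiodic eigenvalues of
$-\partial_t^2-q$. In increasing order there come one periodic eigenvalue, two
antiperiodic ones, two periodic ones, and so on. Their eigenfunctions have
$0,1,2,\dots$ zeros per period, respectively. Each pair bounds a gap, and
$D_\lambda\ne0$ inside the bands and at the edges of open gaps. Three further
properties are needed.

(P1) {\it Zero is the upper edge of an open gap $(\lambda_-,0)$, and hence the
lower edge of a band $[0,\lambda_+]$ on which $D$ rises from $-1$ to $1$.}

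Indeed, $\dot U$ has one zero per period, so zero belongs to the first
antiperiodic pair. The trial functions $U$ and $U^3$ bound the lowest
antiperiodic eigenvalue by
\begin{equation}
\lambda_-\le-\frac{4\langle\dot U^2\rangle+2\langle U^4\rangle}{\langle U^2\rangle}
\le-4\Omega^2,\qquad
\lambda_-\le-\frac{12E\langle U^4\rangle+3\langle U^8\rangle}{\langle U^6\rangle}
\le-3 .
\label{trial}
\end{equation}
Here we used the virial identity
$\langle\dot U^2\rangle=\langle U^6\rangle-\langle U^4\rangle$, Wirtinger's
inequality, and
$\langle U^8\rangle/\langle U^6\rangle\ge\langle U^6\rangle/\langle U^4\rangle\ge1$.
In particular, zero is a simple eigenvalue and $\tau'\neq0$.

(P2) {\it The gap above $\lambda_+$ is open.}

Otherwise every solution at $\lambda=\lambda_+$ would be periodic, with two
zeros per period. The product $z$ of an even and an odd solution would then
change sign exactly once on $(0,\tau/2)$. This product is annihilated by the
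skew-symmetric operator
${\cal L}=\partial_t^3+4(q+\lambda)\partial_t+2\dot q$. Hence
$\int_0^{\tau/2}z\,{\cal L}f\,dt=0$ for all smooth even periodic $f$. With
$y=U^2$,
\[
{\cal L}1=(20y-6)\dot y,\qquad
{\cal L}y=(32y^2-12y+4\lambda)\dot y,\qquad
{\cal L}\dot U^2=4\lambda(y-y^2)\dot y ,
\]
so that ${\cal L}(y+8\dot U^2/\lambda-1)=(4\lambda+6)\dot y$. Thus $z$ is
orthogonal to both $\dot y$ and $y\dot y$ on $(0,\tau/2)$. But $y$ is monotone
there, so $z(y-y_0)\dot y$ has a fixed sign if $y_0$ is the value of $y$ at the
zero of $z$. This is a contradiction.

(P3) {\it The function $g=(1+D)/\lambda$ strictly decreases on
$[\lambda_+/2,\lambda_+]$.}

Let $\rho_1\le\rho_2\le\dots$ be the positive antiperiodic eigenvalues, all of
which exceed $\lambda_+$. Hadamard's factorization gives
\begin{equation}
\frac{g'}{g}=\frac1{\lambda+|\lambda_-|}-\sum_i\frac1{\rho_i-\lambda}.
\label{Hadamard}
\end{equation}
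Since $q\ge-9/20$, the min-max principle and Eq.~(\ref{trial}) yield
$\rho_{1,2}\le9\Omega^2+9/20\le2.4|\lambda_-|$ and
$\rho_{3,4}\le25\Omega^2+9/20\le6.4|\lambda_-|$. As $2/2.4+2/6.4>1$,
expression (\ref{Hadamard}) is negative on the band.

By (P1) and (P2), the linear threshold is $\kappa_{\rm lin}=\lambda_+/4$, and
we assume $\kappa<\kappa_{\rm lin}$ below. Define $\Lambda(\mu)\in[0,\lambda_+]$
by
\begin{equation}
D(\Lambda(\mu))=-\cos\mu\tau .
\label{disp}
\end{equation}
Because both gaps are open, $\Lambda$ is analytic on the real line, with
$\Lambda''(0)>0$. It is even, $2\Omega$-periodic, and increasing on
$[0,\Omega]$. The phonon dispersion law $\mu(k)\in[0,\Omega)$ is given by
$\Lambda(\mu(k))=\lambda(k)$. Property (P3) implies $D(\lambda_+/2)>0$ and
$D(3\lambda_+/4)>1/2$, that is,
\begin{equation}
\Lambda(\Omega/2)<\lambda_+/2,\qquad \Lambda(2\Omega/3)<3\lambda_+/4 .
\label{chord}
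\end{equation}

Let $\psi_\mu=e^{i\mu t}p_\mu(t)$, with antiperiodic $p_\mu$ and
$\langle|\psi_\mu|^2\rangle=1$, be the Floquet solution at
$\lambda=\Lambda(\mu)$. The function $p_\mu$ belongs to a simple eigenvalue of
the self-adjoint family $-(\partial_t+i\mu)^2-q$, so it can be chosen analytic
in real $\mu$ \cite{Kato}. Up to phases, $\psi_{\mu+2\Omega}=\psi_\mu$ and
$\psi_{-\mu}=\psi_\mu^*$. Differentiating the eigenvalue equation in $\mu$
gives $\langle\dot\psi_\mu\psi_\mu^*\rangle=i\Lambda'(\mu)/2$. Also, solutions
$\psi,\tilde\psi$ of Eq.~(\ref{Hill}) at $\lambda,\tilde\lambda$ satisfy
\begin{equation}
\dot q\,\psi\tilde\psi=\frac d{dt}\big[(q+\lambda)\psi\tilde\psi
+\dot\psi\dot{\tilde\psi}\big]+(\tilde\lambda-\lambda)\dot\psi\tilde\psi ,
\label{Ward}
\end{equation}
and in particular $\langle\dot q|\psi_\mu|^2\rangle=0$.

Linear stability holds uniformly in $k$, apart from a drift of the phase. To
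see this, write $(\psi,\dot\psi)=\sigma(\dot U,\ddot U)+\eta\,{\bf e}$ with
${\bf e}=(-\ddot U,\dot U)$. Then $\zeta=(\sigma,\eta)$ obeys a periodic system
$\dot\zeta=A_0\zeta$, in which the first column of $A_0$ is proportional to
$\lambda$. In the variables $(\sqrt\lambda\,\sigma,\eta)$ the coefficients are
bounded. The monodromy matrix $M$ has determinant one, so it is
$1+O(\sqrt\lambda)$, and its eigenvalues are $e^{\pm i\mu\tau}$. Since
$\sin\mu\tau\ge c\sqrt\lambda$ on $[0,4\kappa]$, the powers
\[
M^l=\cos l\mu\tau+\frac{\sin l\mu\tau}{\sin\mu\tau}\,(M-\cos\mu\tau)
\]
are uniformly bounded. On the lattice, put $[\zeta]=\|\nabla\sigma\|+\|\eta\|$.
Then $\|A_0\zeta\|\le C[\zeta]$, and the linear propagator ${\cal S}$ satisfies
\begin{equation}
[{\cal S}(t,t')\zeta]\le C[\zeta],\qquad
\|{\cal S}(t,t')\zeta\|\le C(1+|t-t'|)\|\zeta\| .
\label{propagator}
\end{equation}
The same bounds hold in $\ell^2$.

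We now turn to the nonlinear resonance. A triad is a set of three phonons with
\begin{equation}
k_1+k_2+k_3\equiv0\pmod{2\pi},\qquad
\mu_1+\mu_2+\mu_3=2\Omega,\qquad \mu_j=\mu(k_j).
\label{triad}
\end{equation}
In terms of the frequencies $\omega_j=\Omega+\mu_j$, the second condition reads
$\sum\omega_j=5\Omega$. It extends the condition $3\omega=m\Omega$ of
Ref.~\cite{RMM} to unequal frequencies. The maximum of $\sum\mu(k_j)$ under the
first condition is a continuous, strictly increasing function of $\kappa$ that
vanishes at $\kappa=0$. We define $\kappa_{\rm nl}$ as the coupling at which
this maximum equals $2\Omega$. Taking $k_j=2\pi/3$ and using Eq.~(\ref{chord}),
we find
\begin{equation}
0<\kappa_{\rm nl}\le\Lambda(2\Omega/3)/3<\kappa_{\rm lin}.
\label{window}
\end{equation}
By continuity, triads exist throughout the window
$(\kappa_{\rm nl},\kappa_{\rm lin})$, and they have $0<\mu_j<\Omega$.

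Triads have a convenient description. After a reflection if necessary, the
numbers $k_j/2$ are the angles of a triangle with sides $\sqrt{\lambda_j}$ and
circumradius $\sqrt\kappa$, where $\lambda_j=\Lambda(\mu_j)$. Hence
\begin{equation}
\kappa\Theta=\lambda_1\lambda_2\lambda_3,\qquad
\Theta=2(\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1)
-\lambda_1^2-\lambda_2^2-\lambda_3^2 .
\label{triangle}
\end{equation}
Conversely, any $\mu_j\in(0,\Omega)$ with sum $2\Omega$ that satisfy
Eq.~(\ref{triangle}) define a triad.

Call a pair $\chi=(k,\mu)$, taken modulo $(2\pi,2\Omega)$, a wave, and call it
resonant if $\lambda(k)=\Lambda(\mu)$. A triad consists of three resonant waves
$\chi_j$ with zero sum. We say that it is regular if the waves $2\chi_i$ and
$\chi_i-\chi_j$ ($i\ne j$) are nonresonant and the coupling coefficient
\begin{equation}
\Gamma=\langle V'''(U)\,\psi_{\mu_1}\psi_{\mu_2}\psi_{\mu_3}\rangle
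\label{Gamma}
\end{equation}
is nonzero. We claim that regular triads exist for all but finitely many
couplings in the window.

Since $\lambda(2k_1)=4\lambda_1-\lambda_1^2/\kappa$ and
$\lambda_3\,\lambda(k_1-k_2)=(\lambda_1-\lambda_2)^2$, the nonresonance
conditions mean that
\[
F_1=\lambda_1\Theta-\lambda_2\lambda_3[4\lambda_1-\Lambda(2\mu_1)],\qquad
F_2=(\lambda_1-\lambda_2)^2-\lambda_3\Lambda(\mu_1-\mu_2)
\]
and their permutations are nonzero. These functions, like $\Gamma$, are
analytic on the whole plane $\sum\mu_j=2\Omega$. At the point
$(\Omega,\Omega/2,\Omega/2)$ they equal $-\lambda_+d^2$ and $\lambda_+d$, where
$d=\lambda_+-2\Lambda(\Omega/2)>0$ by Eq.~(\ref{chord}). So they do not vanish
identically.

To prove the same for $\Gamma$, let one phonon become soft. Take $\mu_3=x\to0$
and $\mu_1=\mu\in(0,\Omega)$. Up to nonzero factors,
$\psi_{\mu_2}=\psi^*_{\mu+x}$ and, by Eq.~(\ref{soft}),
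$\psi_{\mu_3}=\dot U-ix(\tau/\tau')U_E+O(x^2)$ on $[0,\tau]$. Let $e_0$ be the
value of $(q+\lambda)|\psi_\mu|^2+|\dot\psi_\mu|^2$ at $t=0$. Integrating
Eq.~(\ref{Ward}) over $[0,\tau]$ gives
\[
\Gamma\propto ix\Big[\frac{\Lambda'(\mu)^2}2-e_0
-\frac1{\tau'}\int_0^\tau q_E|\psi_\mu|^2dt\Big]+O(x^2).
\]
Next, differentiate Eq.~(\ref{Hill}) with respect to $E$ at a fixed Floquet
multiplier, multiply by $\psi_\mu^*$, and integrate. The moving end point
contributes $\tau'e_0$, and the result is
\[
\tau'e_0+\int_0^\tau q_E|\psi_\mu|^2dt=-\tau\lambda_E=\tau D_E/D_\lambda .
\]
Equation (\ref{disp}) gives $\Lambda'^2=\tau^2(1-D^2)/D_\lambda^2$. Therefore
\begin{equation}
\Gamma\propto\frac{ix\tau}{D_\lambda^2}
\Big[\frac\tau2(1-D^2)-\frac{D_ED_\lambda}{\tau'}\Big]+O(x^2).
\label{softGamma}
\end{equation}
The bracket is entire in $\lambda$. It is nonzero at the minimum of $D$ in the
gap $(\lambda_-,0)$, where $D_\lambda=0$ and $D<-1$. Hence it does not vanish
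identically on the band, and $\Gamma\not\equiv0$.

It follows that any triad can be made regular by an arbitrarily small change of
the $\mu_j$, with $\kappa$ adjusted through Eq.~(\ref{triangle}). The couplings
that admit regular triads are thus dense in the window. Furthermore, the regular
triads in the window form a bounded set of points $(\kappa,\mu_1,\mu_2,\mu_3)$
defined by finitely many equations and inequalities between globally analytic
functions. Such a set has finitely many connected components \cite{BM}. Its
projection on the $\kappa$ axis is a finite union of points and intervals.
Being dense, it omits only finitely many points of the window, as claimed.

Fix a regular triad. To prove (i), we first construct approximate solutions of
arbitrary accuracy. Put $s=-t$. A term of order $r$ is an expression
$s^{-r}(\ln s)^le^{i(kn+\mu t)}p(t)$ with smooth antiperiodic $p$ (periodic $p$
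for quantities such as the energy density). The symbol $O_r$ denotes a finite
sum of terms of order at least $r$. Averages are taken at frozen $s$, and so is
the action of $L=\partial_t^2+q-\kappa\Delta$. By the Fredholm alternative,
$Lw=f$ is solvable in this class if and only if
$\langle f\Psi_\chi^*\rangle=0$ for all resonant waves, where
$\Psi_\chi=e^{ikn}\psi_\mu$. For the zero wave, $\Psi_0\propto\dot U$. All other
resonant waves have $k\not\equiv0$ and $\Lambda'(\mu)\ne0$.

For a real approximation $a=U+O_1$, define the residual and the energy density,
\[
R=\ddot a+V'(a)-\kappa\Delta a,\qquad
h=\dot a^2/2+V(a)+\kappa(\nabla a)^2/2 .
\]
They satisfy $d\langle h\rangle/dt=\langle R\dot a\rangle$. We show that for
every $r\ge2$ there is an $a=U+v_1+O_2$, with $v_1$ independent of $r$, such
that
\begin{equation}
R=O_{r+1},\qquad \langle h\rangle-E=O_{r+1}.
\label{induction}
\end{equation}

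The energy can be corrected by a slow shift of time. Suppose that $r\ge1$,
$R=O_{r+2}$, and $\langle h\rangle-E=O_{r+1}$. Let $\theta$ be $s^{-r}$ times a
polynomial in $\ln s$, and make the replacement
\begin{equation}
a\to a+\theta\dot a+\tfrac12\theta^2\ddot a+\dot\theta Y .
\label{shift}
\end{equation}
The first three terms are the expansion of $a(t+\theta)$ up to $O_{3r}$, and
$3r\ge r+2$. By Eq.~(\ref{Y}), the residual changes by
$\dot\theta(2\ddot U+\ddot Y+qY)+O_{r+2}=O_{r+2}$, and $\langle h\rangle$
changes by $-\dot\theta\tau/\tau'+O_{r+2}$. One integration therefore yields a
$\theta$ for which $\langle h\rangle-E=O_{r+2}$.

To start the induction, take $a=U+\sum_j(b_j\Psi_{\chi_j}+{\rm c.c.})+w_2$,
with $b_j=B_j/s$ and $w_2$ of order two. The residual of order two contains the
waves $0$, $\pm\chi_j$, $\pm2\chi_j$, and $\chi_i-\chi_j$. The last two kinds
are nonresonant. The solvability condition at the zero wave holds because
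$\langle\dot q|\psi_\mu|^2\rangle=0$. At $\chi_j$ the conditions are
\begin{equation}
i\Lambda'(\mu_1)\,\dot b_1+\Gamma^*b_2^*b_3^*=0
\label{amplitude}
\end{equation}
and its cyclic permutations. They are satisfied by
\begin{equation}
|B_1|=\frac{\sqrt{\Lambda'(\mu_2)\Lambda'(\mu_3)}}{|\Gamma|}\quad
\mbox{(and cyclically)},\qquad \arg(\Gamma B_1B_2B_3)=\frac\pi2 .
\label{B}
\end{equation}
We can then choose $w_2$, free of logarithms, so that $R=O_3$. The energy
defect is ${\rm const}\cdot s^{-2}+O_3$. The shift (\ref{shift}) with
$\theta=\theta_1/s$ now gives Eq.~(\ref{induction}) for $r=2$, with $v_1$ as in
Eq.~(\ref{main}).

Higher orders may contain further resonant waves, but only finitely many
resonant pairs differ by $\pm\chi_j$. Indeed, $\mu(k)$ continues from
$[0,2\pi]$ to an analytic function $\tilde\mu$ with
$\tilde\mu(k+2\pi)=-\tilde\mu(k)$, whose graph contains all resonant waves. Such
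a pair requires $\pm\tilde\mu(k+k_j)-\tilde\mu(k)\equiv\mu_j\pmod{2\Omega}$.
The left side is analytic and $4\pi$-periodic with zero mean, while
$\mu_j\not\equiv0$. Hence there are finitely many solutions in a period.

Assume now that Eq.~(\ref{induction}) holds for some $r\ge2$, and let $R_{r+1}$
be the part of $R$ of order $r+1$. Form a finite set of nonzero resonant waves,
closed under $\chi\to-\chi$, from those in $R_{r+1}$ and those in the pairs just
described. Add $w_r+w_{r+1}$ to $a$, where $w_r=\sum b_\chi\Psi_\chi$ runs over
this set, $b_\chi=s^{-r}P_\chi(\ln s)$, and $w_{r+1}$ has order $r+1$. The new
residual of order $r+1$ is
\[
R_{r+1}+2\sum\dot b_\chi\dot\Psi_\chi+V'''(U)v_1w_r+Lw_{r+1}.
\]
The solvability condition at the zero wave is
$\langle R_{r+1}\dot U\rangle+\langle\dot q\,v_1w_r\rangle=0$. Its first term
vanishes because $\langle R\dot a\rangle=d\langle h\rangle/dt=O_{r+2}$, and its
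second because $\langle\dot q|\psi_\mu|^2\rangle=0$.

The remaining conditions involve only waves of the chosen set. Since
$\Lambda'(\mu)\ne0$, they form a finite linear system $P'={\cal N}P+f$ in the
variable $\ln s$, with a constant matrix ${\cal N}$ and polynomial forcing $f$.
Such a system always has a polynomial solution, and taking the real part of
$w_r$ preserves the conditions. We can therefore choose $w_{r+1}$ so that
$R=O_{r+2}$. Since $w_r$ has zero lattice average, $\langle h\rangle$ changes
only by $O_{r+1}$. The shift (\ref{shift}) restores Eq.~(\ref{induction}) at
the level $r+1$. Both corrections are $O_2$, so $v_1$ is unchanged and the
induction is complete.

To obtain an exact solution, fix $K\ge4$ and choose $a$ with
$\|R\|+\|\dot R\|\le s^{-K-2}$ for large $s$. The phase drift in
Eq.~(\ref{propagator}) is too fast for a direct estimate of the error. We
remove its effect by measuring the phase along the approximate solution. Put
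\[
u=a+w,\qquad (w,\dot w)=G\zeta\equiv\sigma(\dot a,\ddot a)+\eta\,{\bf e}.
\]
The matrix $G$ differs by $O(1/s)$ from its value at $a=U$, whose determinant is
$\dot U^2+\ddot U^2>0$. So $G^{-1}$ is bounded. Let
${\cal A}(z_1,z_2)=(z_2,\kappa\Delta z_1-V''(a)z_1)$. Because $\dot a$ solves
the equation linearized about $a$ up to the error $\dot R$,
Eq.~(\ref{lattice}) is equivalent to
\begin{align}
G\dot\zeta&={\cal A}(\eta{\bf e})-\eta\dot{\bf e}
+\big(0,\ \kappa[\dot a_{n+1}\nabla\sigma_n-\dot a_{n-1}\nabla\sigma_{n-1}]+f\big),
\label{gauge}\\
f&=-R-\sigma\dot R-[V'(a+w)-V'(a)-V''(a)w].\nonumber
\end{align}
Outside $f$, the phase enters the right side only through $\nabla\sigma$.
Comparison with the case $a=U$ gives $\dot\zeta=A_0\zeta+F$, where, for bounded
$\|\zeta\|$,
\[
\|F\|\le C_0s^{-1}[\zeta]+C\big(\|R\|+\|\dot R\|\,\|\sigma\|+\|\zeta\|^2\big),
\]
together with the corresponding Lipschitz bound. Since $a=U+v_1+O_2$, the
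constant $C_0$ is independent of $K$ once $s\ge s_0(K)$.

Consider the map $\zeta\mapsto\int_{-\infty}^t{\cal S}(t,t')F(t')\,dt'$ on the
unit ball of the norm
\[
\sup_{s\ge s_0}\big(s^K[\zeta]+s^{K-1}\|\sigma\|\big).
\]
For large $s_0$, both the size of $F$ and its Lipschitz constant on this ball
are at most $(C_0+1)s^{-K-1}$. By Eq.~(\ref{propagator}), a forcing bounded by
$s^{-K-1}$ produces an integral of norm at most $C_1/K$, with $C_1$ independent
of $K$. For $K>C_1(C_0+1)$ the map is thus a contraction of the ball. Its fixed
point is an exact solution with $\|w\|+\|\dot w\|=O(s^{1-K})$. This proves (i).

Statement (ii) follows from the finite speed of propagation in the lattice
\cite{speed}. The solution $u$ just found is not uniform. After a translation we
may choose $t_0\le-s_0$ and $\delta>0$ with $|\nabla u_0(t_0)|=2\delta$. At the
time $t_0-T$, let $\tilde u$ have the data of $u$ for $|n|\le C_2T$ and those of
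$U$ elsewhere. This perturbation has amplitude $O(1/T)$. If some onsite energy
of $\tilde u$ departs from $E$ by $\delta$ before $t_0$, we are done. Otherwise
$\tilde u$ stays bounded, and $d_n=|u_n-\tilde u_n|+|\dot u_n-\dot{\tilde u}_n|$
obeys $\dot d_n\le C(d_{n-1}+d_n+d_{n+1})$. Gronwall's inequality gives
\[
\sup_ne^{-|n|}d_n(t_0)\le Ce^{(C_3-C_2)T},
\]
with $C_3$ independent of $C_2$ and $T$. For $C_2>C_3$ and large $T$, we get
$|\nabla\tilde u_0(t_0)|>\delta$. A ring is treated in the same way, as a
spatially periodic solution.

The $\ell^2$ norm of this perturbation is $O(T^{-1/2})$. By
Eq.~(\ref{propagator}), the linearized equation would keep the quantity in (ii)
of that order forever. The growth is therefore a nonlinear effect.

It remains to prove (iii). Let $-M(\lambda)$ now denote the monodromy matrix of
Eq.~(\ref{Hill}) in the variables $(\psi,\dot\psi)$, and put
\[
Z=\frac{\mu}{\sin\mu\tau}\,(M-\cos\mu\tau).
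\]
This real traceless matrix is continuous on $0\le\lambda\le4\kappa$ and
satisfies $Z^2=-\mu^2$ and $e^{Z\tau}=M$. The fundamental matrix is thus
$P(t,\lambda)e^{Zt}$, where $P$ is real, antiperiodic, and of determinant one.
Applied to every Fourier mode, the substitution $(v,\dot v)=Pz$ is canonical
and bounded in both directions. The Hamiltonian per site becomes
\[
H=Q(z)+H_3(t,z)+H_4(t,z),\qquad H_3=\tfrac16\,\overline{V'''(U)v^3},
\]
where $Q$ generates $\dot z=Zz$ and $H_4$ collects the terms of degree at least
four. On each mode, $2Q$ is given by a bounded symmetric matrix with determinant
$\mu^2\ge c\lambda$. By continuity in $\lambda$ these matrices all have the same
sign, so
\begin{equation}
|Q|\ge c\,\overline{(\nabla v)^2},\qquad |dQ/dt|\le C\|z\|^3 .
\label{Q}
\end{equation}
If $\alpha>1$, integration from $-\infty$ gives
$Q=O(|t|^{1-3\alpha})=o(|t|^{-2\alpha})$, contrary to the hypothesis.

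For $\kappa<\kappa_{\rm nl}$ we use $dH/dt=\partial_tH_3+O(\|z\|^4)$. Expand
$H_3=\sum_me^{2im\Omega t}H_{3,m}(z)$. The coefficients decay rapidly in $m$,
and $m=0$ does not contribute to $\partial_tH_3$. Let ${\cal Z}$ denote
differentiation along $\dot z=Zz$. On trilinear forms in three modes with
$\sum k_j\equiv0$, the operator $2im\Omega+{\cal Z}$ is an $8\times8$ matrix
with eigenvalues
\[
i\,[\,2m\Omega\pm\mu(k_1)\pm\mu(k_2)\pm\mu(k_3)\,].
\]
For $m\ne0$ these are nonzero by the definition of $\kappa_{\rm nl}$. By
compactness, the inverse matrix is $O(1/|m|)$ uniformly in the $k_j$. Hence
there is a periodic cubic form $N=O(\|z\|^3)$ with
$(\partial_t+{\cal Z})N=\partial_tH_3$, and
\begin{equation}
H-N=Q+O(\|z\|^3),\qquad |d(H-N)/dt|\le C\|z\|^4 .
\label{Q2}
\end{equation}
If $\alpha>1/2$, this gives
$Q=O(|t|^{-3\alpha}+|t|^{1-4\alpha})=o(|t|^{-2\alpha})$, again a contradiction.
This proves (iii).

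Equations (\ref{Q}) and (\ref{Q2}) also apply on finite time intervals. While
$\|z\|\le\varepsilon$, with $\varepsilon$ small, a change of $Q$ by a fixed
fraction of $\varepsilon^2$ takes a time of at least $c/\varepsilon$. Below
$\kappa_{\rm nl}$ it takes at least $c/\varepsilon^2$.

Apart from (P1)--(P3), the argument for $E>0$ used only that $V$ is an even
confining polynomial. It therefore also covers the standard double well
$V=-u^2/2+u^4/4$. There $U=\sqrt{2m}\,\gamma\,{\rm cn}(\gamma t|m)$, with
$\gamma^{-2}=2m-1$ and $1/2<m<1$, and Eq.~(\ref{Hill}) is Lam\'e's equation of
degree two. Its band edges \cite{Arscott} give $\lambda_-=-3m\gamma^2$ and
$\lambda_+=3(1-m)\gamma^2$. The next edge is
$(1-2m+2\sqrt{1-m+m^2})\gamma^2>\lambda_+$, so (P1) and (P2) hold. In addition,
$q\ge-\gamma^2$, and $\Omega^2<0.72\gamma^2$ because the complete elliptic
integral exceeds $1.854$ for $m>1/2$. On $[\lambda_+/2,\lambda_+]$,
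Eq.~(\ref{Hadamard}) then gives
\[
\gamma^2\frac{g'}g\le\frac49-\sum_{j=1}^4\frac2{0.72(2j+1)^2+1}<0,
\]
which is (P3). Statements (i)--(iii) thus hold for this lattice as well.

In conclusion, the quadratic parametric instability proposed in Ref.~\cite{RMM}
exists, and it affects oscillations above the barrier. At every such energy it
fills a window of couplings directly below the linear threshold, up to finitely
many possible exceptions. Its index is exactly $2$, its leading amplitudes are
given by Eq.~(\ref{B}), and growth with this index is excluded below
$\kappa_{\rm nl}$. We have not decided whether slower instabilities occur below
$\kappa_{\rm nl}$, whether the exceptional couplings actually exist, or whether
the motion that follows the growth is chaotic.

\end{document}
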